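# Scott-type Permanents on Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Han and Krattenthaler expressed the rectangular permanent $\operatorname{per}(1/(x_i-y_j))_{1\le i\le n,\,1\le j\le m}$ as a determinant of order $n$ divided by a resultant. We extend their theorem from the line to every smooth projective curve, in every characteristic, and from $1/(x-y)$ to every rational kernel whose only moving pole is a simple pole on the diagonal. The permanent is obtained from one determinant of order $n$ by extracting coefficients in auxiliary variables, whose number depends on the kernel only. We show that, for the Cauchy kernel of a complex curve, a determinant with linear entries as in the original formula exists only in genus zero. We also extend Borchardt's identity to Riemann surfaces of genus $g$. Its right-hand side becomes a sum of $O(n^g)$ determinants, and this order of growth is best possible.

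**Résumé.** — Nous étendons aux courbes de genre quelconque la formule de Han et Krattenthaler pour les permanents rectangulaires, ainsi que l'identité de Borchardt. En genre $g$, le nombre minimal de déterminants dans cette dernière est d'ordre $n^g$.

## 1. Introduction

The subject goes back to an evaluation announced by Scott [14] in 1881, which may be put as follows.

> *If $x_i$ runs through the $n$-th roots of $1$ and $y_j$ through the $n$-th roots of $-1$, then*
> $$\operatorname{per}\Big(\frac1{x_i-y_j}\Big)=(-1)^{n-1}\prod_{r=1}^n\Big(r-\frac n2\Big).$$

Such permanents are accessible because of Borchardt's identity [4],
$$\det\Big(\frac1{x_i-y_j}\Big)\operatorname{per}\Big(\frac1{x_i-y_j}\Big)=\det\Big(\frac1{(x_i-y_j)^2}\Big).\tag{1}$$
Let $x_1,\dots,x_n$ and $y_1,\dots,y_m$ be the zeroes of coprime monic polynomials $P$ and $Q$. The permanent of an $n\times m$ matrix $(a_{ij})$ is the sum of $\prod_i a_{i,\tau(i)}$ over all injections $\tau$ from rows to columns. Han [9], for $m=n$, and Han and Krattenthaler [10, Theorem 1], for all $m$ and $n$, found a formula which does not require the zeroes to be known. It is equivalent to
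$$\operatorname{per}\Big(\frac1{x_i-y_j}\Big)=\frac{\det\big(h\mapsto Q'h-Qh' \bmod P\big)}{Q(x_1)\cdots Q(x_n)},\tag{2}$$
where the map acts on polynomials of degree less than $n$.

The function $1/(x-y)$ is the Cauchy kernel of the projective line. This suggests the following problem.

> *Let $C$ be a smooth projective curve. Let $K(x,y)$ be a rational function on $C\times C$ with a simple pole along the diagonal, all of whose other poles lie on curves $x=\mathrm{const}$ or $y=\mathrm{const}$. Evaluate the permanent of the $n\times m$ matrix $(K(x_i,y_j))$.*

We call such a function a *kernel*, and we write $\operatorname{PER}_K(X,Y)$ for the permanent.

Several cases have been studied. On the line, Anwar [1] recently treated the square matrices with kernel $1/(x-y)$ plus a polynomial, in characteristic zero, by means of polynomially many determinants of order at most $2n$. In genus one, an analogue of (1) for square matrices is a limit case of Rosengren's formula for the elliptic solid-on-solid model [13, Theorems 4.1 and 5.1]. In higher genus, square permanents of the Szegő kernel occur in string theory as correlation functions of the $\beta\gamma$ system. The path integral formula of E. and H. Verlinde [15] gives them as $n$-fold derivatives of a quotient of theta functions, though not in terms of determinants.

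In Section 2 we solve the problem for all curves, all kernels, all $m$ and $n$, and in every characteristic (Theorem 1). The answer is a determinant of order $n$ that depends on $N$ pairs of auxiliary variables, followed by an extraction of coefficients. Here $N$ depends on $K$ only. As in (2), the individual points need not be known, and they may be repeated. For $K=1/(x-y)$ we have $N=0$, and we recover (2). The proof does not pass through (1). It combines a formal version of the Baker–Akhiezer function (cf. [12]) with the inversion formula of Lagrange and Good [8].

For the Cauchy kernel of a curve of genus $g$ we have $N=g$. One would like to do without auxiliary variables, and to have, as in (2), a numerator which is a determinant of linear forms in $Q$. In Section 3 we prove that this is impossible on every complex curve of positive genus (Theorem 2).

In Section 4 we extend (1) to arbitrary genus (Theorem 4), and in Section 5 we derive an elliptic form of Scott's evaluation. Finally, in Section 6 we show that the least number of determinants needed on the right-hand side of (1) in genus $g$ has exact order $n^g$ (Theorem 6).

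## 2. The general theory

We work over an algebraically closed field $\Bbbk$. Given a kernel $K$, there is a unique rational differential $\varpi$ on $C$ such that $K(x,y)\varpi(x)$ has residue $1$ at $x=y$. We write $h'=dh/\varpi$. Fix a nonempty finite set $\Sigma\subset C$ which contains the zeroes and poles of $\varpi$ and the fixed poles of $K$ in either variable. Put $U=C\setminus\Sigma$, and let $A$ be the ring of regular functions on $U$.

For each $\sigma\in\Sigma$ choose a local parameter $\pi_\sigma$ and integers $c_\sigma,d_\sigma$, with $d_\sigma\ge0$ and $c_\sigma+d_\sigma\ge0$, such that

- $\pi_\sigma(x)^{c_\sigma}K(x,y)\varpi(x)$ has no pole along $x=\sigma$;
- $\pi_\sigma(y)^{d_\sigma}K(x,y)$ has no pole along $y=\sigma$.

Laurent expansion embeds the rational functions on $C$ in $\mathcal H=\prod_\sigma\Bbbk((\pi_\sigma))$. We write $h=O(\pi^c)$ if the component of $h$ at each $\sigma$ has order at least $c_\sigma$, and similarly for other exponents.

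Expand $K(x,y)$ in $y$ at the points of $\Sigma$. The coefficients of $\pi_\sigma^l$ with $l<c_\sigma+d_\sigma$ span a finite-dimensional subspace of $A$. Let $\eta=(\eta_1,\dots,\eta_N)$ be a basis of it. Then there are $\varphi_1,\dots,\varphi_N\in\mathcal H$, all $O(\pi^{-d})$, such that
$$K(x,\cdot)=\eta_1(x)\varphi_1+\dots+\eta_N(x)\varphi_N+O(\pi^{c+d})\qquad(x\in U).\tag{3}$$
Define a linear map $T:\mathcal H\to A$ by
$$(Th)(y)=-\sum_{\sigma\in\Sigma}\operatorname*{Res}_{x=\sigma}K(x,y)h(x)\varpi(x).$$
It annihilates every $h=O(\pi^c)$. Our first ingredient is a form of Cauchy's integral formula.

**Lemma (Cauchy).** — (a) *Let $F$ be a rational function whose poles in $U$ are simple and lie at $x_1,\dots,x_n$. Put $t_i=-\operatorname{Res}_{x_i}F\varpi$. Then*
$$F=TF+\sum_i t_iK(x_i,\cdot).$$
*In particular, $T$ is the identity on $A$.*

(b) *For every $h\in\mathcal H$ we have $h-Th=O(\pi^{-d})$.*

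*Proof.* — Part (a) is the residue theorem for the differential $K(x,y)F(x)\varpi(x)$. For (b), the Riemann–Roch theorem provides a function $F$ as in (a), with sufficiently many poles, such that $h-F$ is both $O(1)$ and $O(\pi^c)$. Then $Th=TF$, and hence $h-Th=(h-F)+\sum t_iK(x_i,\cdot)$. ∎

By a *series* we mean a formal sum $\sum_\alpha h_\alpha e^\alpha/\alpha!$ in variables $e=(e_1,\dots,e_N)$. In positive characteristic the $e^\alpha/\alpha!$ are divided powers: they are symbols which are multiplied and differentiated by the usual rules, whose coefficients are integers.

We define the *Baker series* $G=\sum G_\alpha e^\alpha/\alpha!$ of the kernel, with $G_\alpha\in A$, by
$$T\big(\exp(e\cdot\varphi)\,G\big)=1.\tag{4}$$
Since $T$ is the identity on $A$, this equation has a unique solution, namely
$$G_0=1,\qquad G_\alpha=-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta T(\varphi^\beta G_{\alpha-\beta}).$$
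For $y\in U$, we write $G(y)$ for the series with coefficients $G_\alpha(y)$. It is invertible.

For $x\in U$ put $D_x=\sum_a\eta_a(x)\,\partial/\partial e_a$. Given $x_1,\dots,x_n\in U$, let
$$R=\Bbbk[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^2,\dots,\varepsilon_n^2).$$
For $I\subseteq\{1,\dots,n\}$ put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$ and $D_I=\prod_{i\in I}D_{x_i}$. To a series $h$ we associate
$$\iota h=\sum_I\varepsilon_I\,(D_Ih)\big|_{e=0}.$$
By Leibniz's rule, $\iota$ is a ring homomorphism. The derivations $\vartheta_k=\varepsilon_k\,\partial/\partial\varepsilon_k$ of $R$ satisfy
$$\vartheta_k(\iota h)=\varepsilon_k\,\iota(D_{x_k}h).\tag{5}$$

The purpose of $G$ is to restore the partial fraction expansion of a product of Cauchy kernels.

**Lemma (Partial fractions).** — *Let $x_1,\dots,x_n\in U$ be distinct, and put*
$$u_i=\iota G(x_i)\prod_{k\ne i}\big(1+\varepsilon_kK(x_k,x_i)\big).$$
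*Then*
$$\iota G(y)\prod_{k=1}^n\big(1+\varepsilon_kK(x_k,y)\big)=1+\sum_{i=1}^n\varepsilon_iu_iK(x_i,y).\tag{6}$$

*Proof.* — Let $F(y)$ be the left-hand side, and let $\Psi=\exp(e\cdot\varphi)G$. By (4) and part (b) of the preceding lemma, all coefficients of $\Psi$ are $O(\pi^{-d})$. Moreover,
$$\iota\exp(e\cdot\varphi)=\prod_k\big(1+\varepsilon_k\,\eta(x_k)\cdot\varphi\big).$$
Using (3) and $\varepsilon_k^2=0$, we obtain
$$F=(\iota\Psi)\big(1+O(\pi^{c+d})\big)=\iota\Psi+O(\pi^c).$$
Hence $TF=1$. The poles of $F$ in $U$ are simple, and $-\operatorname{Res}_{x_i}F\varpi=\varepsilon_iu_i$. Now apply part (a) to each coefficient of $F$. ∎

The last ingredient is the multilinear case of Good's formula [8]. We include a proof which is valid in every characteristic. Square brackets denote extraction of a coefficient.

**Lemma (Good).** — *For invertible $u_1,\dots,u_n\in R$ and any polynomial $h(t_1,\dots,t_n)$,*
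$$[t_1\cdots t_n]\,h=[\varepsilon_1\cdots\varepsilon_n]\ \frac{h(\varepsilon_1u_1,\dots,\varepsilon_nu_n)}{u_1\cdots u_n}\ \det\Big(\delta_{ki}+\frac{\vartheta_ku_i}{u_i}\Big).$$

*Proof.* — Both sides vanish on multiples of $t_i^2$, so let $h=\prod_{i\in I}t_i$. After removing the factor $\varepsilon_I$, we may set $\varepsilon_i=0$ for $i\in I$. The rows indexed by $I$ then become unit vectors. If the complement $J$ of $I$ is empty, the right-hand side is $1$. Otherwise it equals
$$[\varepsilon_J]\det_{k,i\in J}\big((\delta_{ki}-\vartheta_k)v_i\big),\qquad v_i=1/u_i.$$
We claim that this vanishes for arbitrary $v_i$. By multilinearity, assume $v_i=\varepsilon_{J_i}$. There is a contribution only if the sets $J_i$ are disjoint with union $J$. It is then $\det(\delta_{ki}-\mathbf 1_{k\in J_i})$, which is zero because every row sums to zero. ∎

We can now state the main theorem. Let $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_m)$ be lists of points of $U$, possibly with repetitions, such that $x_i\ne y_j$ for all $i,j$. Let $A_X$ be the quotient of $A$ by the ideal of the divisor $x_1+\dots+x_n$. It has dimension $n$, and it takes the place of $\Bbbk[x]/(P)$. For $h\in A$ define
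$$
\begin{aligned}
(\mathcal Mh)(x)={}&h'(x)+h(x)\sum_{j=1}^mK(x,y_j)\\
&+\sum_{i=1}^nK(x,x_i)\big(h(x_i)-h(x)\big)+\sum_{i=1}^nh(x_i)\frac{D_xG(x_i)}{G(x_i)}.
\end{aligned}\tag{7}
$$
This is regular at the points of $X$. If a point $z$ occurs $r$ times in $X$ and $h$ vanishes there to order at least $r$, then so does $h'-rK(\cdot,z)h$. Hence $\mathcal M$ induces an endomorphism of $A_X$, whose matrix entries are series in $e$.

Let $s=(s_1,\dots,s_N)$ be further variables. Define a linear functional on polynomials in $s$ with series coefficients by
$$\langle s^\alpha h(e)\rangle=(\partial^\alpha h)(0).$$

**Theorem 1.** — *For every kernel $K$ on a smooth projective curve, and for all positive integers $m$ and $n$,*
$$\operatorname{PER}_K(X,Y)=\left\langle\frac{G(y_1)\cdots G(y_m)}{G(x_1)\cdots G(x_n)}\ \det\big(\mathcal M+s_1\eta_1+\dots+s_N\eta_N\big)\right\rangle,\tag{8}$$
*where the determinant is taken on $A_X$, and $\eta_a$ acts by multiplication.*

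*Proof.* — Let $\Phi$ be the quotient in front of the determinant. Suppose first that the $x_i$ are distinct, and identify $A_X$ with $\Bbbk^n$ by evaluation. Since $K(x,z)(h(z)-h(x))$ takes the value $-h'(z)$ at $x=z$, the matrix of $\mathcal M$ is
$$M_{ki}=\frac{D_{x_k}G(x_i)}{G(x_i)}+\begin{cases}K(x_k,x_i),&k\ne i,\\ L_k,&k=i,\end{cases}\tag{9}$$
where
$$L_k=\sum_jK(x_k,y_j)-\sum_{i\ne k}K(x_k,x_i).$$

By definition,
$$\operatorname{PER}_K(X,Y)=[t_1\cdots t_n]\prod_{j=1}^m\Big(1+\sum_it_iK(x_i,y_j)\Big).$$
We apply Lemma (Good) with the $u_i$ of (6). By (6),
$$\frac1{u_1\cdots u_n}\prod_j\Big(1+\sum_i\varepsilon_iu_iK(x_i,y_j)\Big)=(\iota\Phi)\prod_k(1+\varepsilon_kL_k),$$
and by (5),
$$\frac{\vartheta_ku_i}{u_i}=\varepsilon_k\big(\iota M_{ki}-\delta_{ki}L_k\big).$$
On moving the factor $1+\varepsilon_kL_k$ into the $k$-th row, we get
$$
\begin{aligned}
\operatorname{PER}_K(X,Y)&=[\varepsilon_1\cdots\varepsilon_n]\ (\iota\Phi)\det(\delta_{ki}+\varepsilon_k\,\iota M_{ki})\\
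&=\sum_ID_I\Big(\Phi\det_{k,i\notin I}M_{ki}\Big)\Big|_{e=0}.
\end{aligned}
$$
This is the expansion of the right-hand side of (8) in principal minors.

It remains to allow repetitions. The spaces $A_X$ are the fibres of a vector bundle over $U^n$. Elements $h_1,\dots,h_n\in A$ which give a basis of one fibre also give a basis of the nearby fibres. Since $K(x,z)(h(z)-h(x))$ is regular on $U\times U$, the coordinates of $\mathcal Mh_l$ in this basis are, coefficient by coefficient, regular functions of $(X,Y)$. Thus both sides of (8) are regular wherever $x_i\ne y_j$ for all $i,j$, and they agree on a dense set. ∎

*Remark.* — The sums and products over $X$ and $Y$ in (7) and (8) are traces and norms from $A_X$ and $A_Y$. Thus only the two divisors are needed, and not their points.

The formula is also efficient. Only the $G_\alpha$ with $|\alpha|\le n$ enter it. They depend on $K$ alone, and they have degree $O(n)$ because $G=\exp(-e\cdot\varphi)\Psi$. Suppose that the $x_i$ are distinct and that the values of $K$, $\eta$ and these $G_\alpha$ are given. We may compute modulo terms of degree greater than $n$ in $e$ or in $s$, that is, in a ring of dimension $\binom{n+N}N^2$. A division-free determinant algorithm [2] then evaluates (8) in $(m+n)\,n^{O(N+1)}$ field operations.

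*Example 1.* — Let $K=1/(x-y)$ and $\Sigma=\{\infty\}$. Then $(c,d)=(1,0)$, $N=0$ and $G=1$. The matrix (9) is the one known from Gaudin models (cf. [6] and [11, Lemma III.5]). Its transpose is conjugate, by $\operatorname{diag}(P'(x_i))$, to the matrix of $h\mapsto(Q'/Q)h-h' \bmod P$ in the Lagrange basis. This proves (2).

In [10] the numerator is written as $\det(H(X)E(Y))$. The $k$-th column of $E(Y)$ lists the coefficients of $Q'h-Qh'$ for $h=x^{k-1}$. The $i$-th row of $H(X)$ is the functional $F\mapsto\sum_lF(x_l)x_l^{n-i}/P'(x_l)$, so that $H(X)$ is reduction modulo $P$ followed by a unitriangular matrix. Hence the two numerators agree.

*Example 2.* — On a complex elliptic curve, with Weierstrass functions $\sigma,\zeta,\wp$, take
$$K(x,y)=\frac12\,\frac{\wp'(x)+\wp'(y)}{\wp(x)-\wp(y)}=\zeta(x-y)-\zeta(x)+\zeta(y).$$
Here $\Sigma=\{0\}$, $c=d=1$ and $K=1/y+\wp(x)y+O(y^2)$. Thus $\eta=(1,\wp)$ and $\varphi=(1/y,y)$. On Laurent series with at most a simple pole, $T$ extracts the constant term. It follows that the solution of (4) is
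$$G(y)=\frac{\sigma(y+e_1)\exp(-e_1\zeta(y))}{\sigma(y)\,\big(\sigma'(e_1)+e_2\sigma(e_1)\big)}=1-\tfrac12\wp(y)e_1^2-e_1e_2+\cdots.$$
For $n=2$, with the row sums $r_i=\sum_jK(x_i,y_j)$, Theorem 1 reads
$$\operatorname{PER}_K(X,Y)=r_1r_2+K(x_1,x_2)(r_1-r_2)-\sum_{j=1}^m\big(\wp(x_1)+\wp(x_2)+\wp(y_j)\big).$$

## 3. The case of the Weierstrass kernel

Let $C$ have genus $g$. Choose distinct points $p_0,p_1,\dots,p_g$ such that the divisor $p_1+\dots+p_g$ is nonspecial. The classical analogue of $dx/(x-y)$ is Weierstrass's kernel $K(x,y)\varpi(x)$, which has the following properties.

- As a differential in $x$, it vanishes at $p_1,\dots,p_g$, and its only poles are simple poles at $y$ and $p_0$, with residues $1$ and $-1$.
- As a function of $y$, it vanishes at $p_0$, and it has at most simple poles at $x,p_1,\dots,p_g$ and no others.

It exists and is unique by the Künneth formula, because $\mathcal O(p_1+\dots+p_g-p_0)$ has no cohomology. The choice of $\varpi$ only rescales the rows of the matrix.

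We may take $(c,d)=(1,0)$ at $p_0$, $(-1,1)$ at $p_1,\dots,p_g$, and $(0,0)$ at the other points of $\Sigma$. The only coefficients which enter (3) are the coefficients $\eta_a(x)$ of the poles at $y=p_a$. The residue theorem in $y$ expresses every holomorphic differential as a combination of the $\eta_a\varpi$. Hence *Theorem 1 holds with $N=g$, and the $\eta_a\varpi$ form a basis of the holomorphic differentials.*

The polynomials of degree at most $m$ now correspond to the space $\mathcal L_m$ of functions whose only pole is at $p_0$, of order at most $m$. For generic $Q\in\mathcal L_m$, with zeroes $Y$, put
$$\mathcal N(Q)=\prod_{i=1}^nQ(x_i)\prod_{a=1}^gQ(p_a)\cdot\operatorname{PER}_K(X,Y).$$
For $g=0$, formula (2) says that $\mathcal N$ is a determinant of linear forms in $Q$. This property characterizes genus zero.

**Theorem 2.** — *Let $\Bbbk=\mathbb C$, $g\ge1$ and $n\ge3$. Let $X$ be generic and $m$ sufficiently large. Then $\mathcal N$ is an irreducible form of degree $n+g$ on $\mathcal L_m$, and it is not the determinant of a matrix of linear forms.*

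*Proof.* — We first find the monomials of $\mathcal N$. Then we find generators for the divisor class group of the hypersurface $\mathcal N=0$. Finally we show that no class can come from a determinantal representation.

*Step 1. The monomials of $\mathcal N$.* For small $t$, the function $F_t=1+\sum t_iK(x_i,\cdot)$ has divisor $\sum_i(z_i-x_i)+\sum_a(\tilde z_a-p_a)$, with $z_i$ near $x_i$ and $\tilde z_a$ near $p_a$. In suitable local parameters at these points,
$$z_i=t_i\big(1+O(t)\big),\qquad \tilde z_a=-\sum_i\eta_a(x_i)t_i+O(t^2).$$
Since $F_t(p_0)=1$, Weil reciprocity gives
$$\prod_jF_t(y_j)=\prod_i\frac{Q(z_i)}{Q(x_i)}\prod_a\frac{Q(\tilde z_a)}{Q(p_a)}.$$
Let $v_i,v_i'$ be the first two Taylor coefficients of $Q$ at $x_i$, and let $w_{a,0},\dots,w_{a,n}$ be the first $n+1$ at $p_a$. Then
$$\mathcal N=[t_1\cdots t_n]\prod_{i=1}^n(v_i+v_i'z_i)\prod_{a=1}^g\sum_{r=0}^nw_{a,r}\tilde z_a^{\,r}.$$
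For large $m$ these Taylor coefficients are independent linear forms on $\mathcal L_m$, by Riemann–Roch. We may therefore regard them as the variables.

Each monomial of $\mathcal N$ contains one variable from each of the $n+g$ groups. Give $v_i,v_i',w_{a,r}$ the weights $0,1,r$. No monomial of weight greater than $n$ occurs. A monomial of weight $n$ has the form
$$\prod_{i\in I}v_i\prod_{i\notin I}v_i'\prod_aw_{a,r_a},\qquad\sum_ar_a=|I|.$$
Up to sign, its coefficient is that of $\prod_{i\in I}t_i$ in $\prod_a(\sum_i\eta_a(x_i)t_i)^{r_a}$. This is a nonzero function of $X$, since it equals $|I|!\prod_a\eta_a(x)^{r_a}$ when all $x_i=x$. Thus, for generic $X$, *every* such monomial occurs.

Put $\mathcal N_i=\partial\mathcal N/\partial v_i'$, so that $\mathcal N|_{v_i=0}=v_i'\mathcal N_i$. We claim that
$$\mathcal N,\qquad \mathcal N_i,\qquad \mathcal N|_{w_{a,0}=0}$$
are irreducible. Indeed, the variables $w_{1,n}$, $w_{1,n-1}$ and $w_{a,n}$, respectively, occur in exactly one of their monomials, and to the first power. In any factorization, one factor must therefore be a monomial. But the terms of top weight show that none of the three polynomials is divisible by a variable.

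*Step 2. The class group.* Let $\mathcal O=\mathbb C[v,v',w]/(\mathcal N)$ and $\Pi=\prod_iv_i\prod_{a\ge2}w_{a,0}$. The derivative $\partial\mathcal N/\partial w_{1,n}$ is a nonzero constant times $\Pi$. Hence $\mathcal O[1/\Pi]$ is a localization of a polynomial ring. By Step 1, the quotient of $\mathcal O$ by any variable dividing $\Pi$ is reduced. So the hypersurface ring $\mathcal O$ is regular in codimension one, and therefore normal.

By Nagata's theorem, its class group is generated by the components of $\Pi=0$. These are the principal primes $(w_{a,0})$, $a\ge2$, and the primes
$$\mathfrak p_i=(v_i,v_i'),\qquad \mathfrak q_i=(v_i,\mathcal N_i).$$
The divisor of $v_i$ shows that $[\mathfrak q_i]=-[\mathfrak p_i]$. Thus the classes $[\mathfrak p_i]$ generate the group.

*Step 3. The contradiction.* Suppose that $\mathcal N$ is the determinant of a matrix of linear forms. The matrix has order $n+g$. Its cokernel $\mathcal E$ is a maximal Cohen–Macaulay $\mathcal O$-module of rank one, and it needs $n+g\ge4$ generators because the matrix vanishes at the origin. Being reflexive, $\mathcal E$ is determined up to isomorphism by its class $\sum k_i[\mathfrak p_i]$.

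For $i\ne l$, regard $\mathcal N$ as a bilinear form in $(v_i,v_i')$ and $(v_l,v_l')$. It is nondegenerate, because $w_{1,n}$ occurs only in the coefficient of $v_iv_l$, while the coefficient of $v_i'v_l'$ is nonzero. Hence the localization of $\mathcal O$ at $\mathfrak p_i+\mathfrak p_l$ is the local ring at the vertex of the cone of singular $2\times2$ matrices over a field. Its class group is $\mathbb Z$, generated by $[\mathfrak p_i]=[\mathfrak p_l]$, and its only Cohen–Macaulay classes are $0$ and $\pm1$ (see [5, Sections 8 and 9]). The other $\mathfrak p_j$ become trivial there. Consequently,
$$|k_i+k_l|\le1\qquad(i\ne l).$$

Since $n\ge3$, the identity $2k_i=(k_i+k_j)+(k_i+k_l)-(k_j+k_l)$ gives $|k_i|\le1$. Moreover, at most one $k_i$ equals $1$, and at most one equals $-1$. Hence $\mathcal E$ is isomorphic to $\mathcal O$, to some $\mathfrak p_i$, to some $\mathfrak q_l$, or to
$$\mathfrak p_i\cap\mathfrak q_l=(v_iv_l,\ v_i'v_l,\ \mathcal N_l)\qquad(i\ne l).$$
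The last equality holds because $\mathcal N_l\in\mathfrak p_i$ and $v_l\notin\mathfrak p_i$. Each of these modules is generated by at most three elements, a contradiction. ∎

## 4. The case of the Szegő kernel

From now on $C$ is a compact Riemann surface of genus $g\ge1$. We use a global coordinate on its universal cover, so that differentials may be written as functions. Let $\omega=(\omega_1,\dots,\omega_g)$ be the normalized holomorphic differentials, $u=\int\omega$ the Abel map, and $\mathbb C^g/\Lambda$ the Jacobian. Let $\theta$ be Riemann's theta function with a fixed half-integer characteristic, and let $\Theta$ be its divisor on the Jacobian. We use the following standard facts [3, Chapters 4 and 11].

- $\Theta$ is reduced, irreducible and symmetric, and no nonzero translation preserves it.
- $\Theta^g=g!$, and $3\Theta$ is very ample.
- The Gauss map of $\Theta$ is dominant. That is, no nonzero homogeneous polynomial in $\nabla\theta$ vanishes identically on $\Theta$.

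Let $E(x,y)=(x-y)(1+O((x-y)^2))$ be the prime form. For $\theta(\lambda)\ne0$ the Szegő kernel is
$$S_\lambda(x,y)=\frac{\theta(\lambda+u(x)-u(y))}{\theta(\lambda)E(x,y)}.$$
If $p_1,\dots,p_g$ are the zeroes of $S_\lambda(p_0,\cdot)$, then the kernel of Section 3 is $S_\lambda(x,y)S_\lambda(p_0,x)/S_\lambda(p_0,y)$. So the two kernels differ only by row and column factors. Cauchy's determinant has the following extension [7, Corollary 2.19].

**Theorem (Fay).** — *We have*
$$\det\big(S_\lambda(x_i,y_j)\big)=\frac{\theta\big(\lambda+\sum_i(u(x_i)-u(y_i))\big)}{\theta(\lambda)}\ \frac{\prod_{i<j}E(x_i,x_j)E(y_j,y_i)}{\prod_{i,j}E(x_i,y_j)}.$$

To extend (1), fix $\mu\in\mathbb C^g$, put $f(\lambda)=\theta(\mu-\lambda)/\theta(\lambda)$, and define
$$\mathcal P_n=f(\lambda)\det_{1\le i,j\le n}\big(S_{\mu-\lambda}(x_i,y_j)\big)\operatorname*{per}_{1\le i,j\le n}\big(S_\lambda(x_i,y_j)\big),\qquad \mathcal P_0=f.$$
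In each $x_i$ this is a differential with values in a flat line bundle $L_\mu$, and in each $y_j$ a differential with values in $L_\mu^{-1}$. The multipliers do not depend on $\lambda$, and $L_\mu$ is trivial only for $\mu\in\Lambda$. We write $\partial=(\partial/\partial\lambda_1,\dots,\partial/\partial\lambda_g)$, and from now on $D_w=\omega(w)\cdot\partial$.

**Lemma 3.** — *For $y_n=w$, $x_n=w+\varepsilon$ and $\varepsilon\to0$, we have*
$$\mathcal P_n=\big(\varepsilon^{-2}-\varepsilon^{-1}D_w\big)\mathcal P_{n-1}+O(1).$$

*Proof.* — We have $S_\lambda(w+\varepsilon,w)=\varepsilon^{-1}+D_w\log\theta(\lambda)+O(\varepsilon)$. Take Theorem (Fay) with rows $x,w+\varepsilon$ and columns $y,w$. Its constant term in $\varepsilon$ gives
$$S_\lambda(x,w)S_\lambda(w,y)=-D_wS_\lambda(x,y)+S_\lambda(x,y)\,\frac{\partial}{\partial w}\log\frac{E(w,y)}{E(w,x)}.\tag{10}$$
Let $A_n=\operatorname{per}(S_\lambda)/\theta(\lambda)$ and $A_n^*=\theta(\mu-\lambda)\det(S_{\mu-\lambda})$, and put
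$$\rho=\frac\partial{\partial w}\sum_{i<n}\log\frac{E(w,y_i)}{E(w,x_i)}.$$
Expand the permanent and the determinant along the last row and the last column, and apply (10) to the products of two border entries. This gives
$$
\begin{aligned}
A_n&=(\varepsilon^{-1}+\rho-D_w)A_{n-1}+O(\varepsilon),\\
A^*_n&=(\varepsilon^{-1}-\rho-D_w)A^*_{n-1}+O(\varepsilon).
\end{aligned}
$$
In the second line the border terms carry the opposite sign, and the substitution of $\mu-\lambda$ for $\lambda$ reverses the sign of $D_w$ once more. In the product $\mathcal P_n=A_nA_n^*$ the terms containing $\rho$ cancel from the polar part. ∎

Assume that $\mu\notin\Lambda$. Then $f$ has a simple pole along $\Theta$. The values of $\nabla\log f$ lie in no affine hyperplane: a relation $v\cdot\nabla f=cf$ would force $v\cdot\nabla\theta$ to vanish on $\Theta$. Choose $\lambda^{(0)},\dots,\lambda^{(g)}$ at which these values are affinely independent. Let $B(x,y;s)$ be the affine function of $s\in\mathbb C^g$ determined by
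$$B\big(x,y;\nabla\log f(\lambda^{(a)})\big)=S_{\lambda^{(a)}}(x,y)\,S_{\mu-\lambda^{(a)}}(x,y),\qquad 0\le a\le g.$$
By Lemma 3 with $n=1$,
$$B(w+\varepsilon,w;s)=\varepsilon^{-2}-\varepsilon^{-1}\,\omega(w)\cdot s+O(1).\tag{11}$$
Let $V^\pm$ be the spaces of holomorphic differentials with values in $L_\mu^{\pm1}$. Both have dimension $g-1$.

**Theorem 4.** — *Let $\mu\notin\Lambda$ and $\kappa=\binom{2g-2}{g-1}$. There are $Z_1,\dots,Z_\kappa\in V^+\otimes V^-$, and functions $f_1,\dots,f_\kappa$ holomorphic where $\theta(\lambda)\theta(\mu-\lambda)\ne0$, such that for all $n$, $X$ and $Y$,*
$$
\begin{aligned}
&\det\big(S_{\mu-\lambda}(x_i,y_j)\big)\operatorname{per}\big(S_\lambda(x_i,y_j)\big)\\
&\qquad=\frac1{f(\lambda)}\sum_{\nu=1}^\kappa\det_{1\le i,j\le n}\big(B(x_i,y_j;\partial)+Z_\nu(x_i,y_j)\big)\,f_\nu(\lambda).
\end{aligned}\tag{12}
$$

The entries of the determinants on the right are commuting differential operators in $\lambda$. The $Z_\nu$ and $f_\nu$ do not depend on $n$.

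*Proof.* — Consider sequences $F=(F_n)_{n\ge0}$ in which $F_n$ is alternating in $x_1,\dots,x_n$ and in $y_1,\dots,y_n$. They form a commutative and associative algebra under
$$(F*F')_n=\sum_{|I|=|J|}(-1)^{\sum I+\sum J}F_{|I|}(X_I,Y_J)\,F'_{n-|I|}(X_{I^c},Y_{J^c}).$$
For a function $H(x,y)$, let $\operatorname{Det}H$ be the sequence of the determinants $\det(H(x_i,y_j))_{1\le i,j\le n}$. Laplace expansion gives
$$\operatorname{Det}H*\operatorname{Det}H'=\operatorname{Det}(H+H').$$
All this remains true with coefficients in $\mathbb C[\partial]$, acting on sequences which depend on $\lambda$. Put $B=B(x,y;\partial)$ and
$$\mathcal R=\operatorname{Det}(-B)*\mathcal P.$$

We compute the polar part of $\mathcal R_n$ at $x_n=y_n$, in the notation of Lemma 3. By (11), the terms with $n\in I\cap J$ contribute $-(\varepsilon^{-2}-\varepsilon^{-1}D_w)\mathcal R_{n-1}$. By Lemma 3, the terms with $n\notin I\cup J$ contribute the negative of this. The remaining terms have no pole there.

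Being alternating, $\mathcal R_n$ has no pole along any of the divisors $x_i=y_j$. It is therefore holomorphic, and it belongs to $\bigwedge^nV^+\otimes\bigwedge^nV^-$. Thus, for each $\lambda$, the whole sequence $\mathcal R$ lies in
$$W=\bigoplus_{n=0}^{g-1}\textstyle\bigwedge^nV^+\otimes\bigwedge^nV^-,\qquad\displaystyle\dim W=\sum_n\binom{g-1}n^2=\kappa.$$

For $Z\in V^+\otimes V^-$, the coordinates of $\operatorname{Det}Z\in W$ are the minors of the matrix of $Z$, by the Cauchy–Binet formula. The minors of a generic matrix are linearly independent, so $W$ has a basis $\operatorname{Det}Z_1,\dots,\operatorname{Det}Z_\kappa$. Write $\mathcal R=\sum_\nu f_\nu(\lambda)\operatorname{Det}Z_\nu$. Then
$$\mathcal P=\operatorname{Det}B*\mathcal R=\sum_\nu\operatorname{Det}(B+Z_\nu)\,f_\nu.\qquad∎$$

*Remark 1.* — For $\mu=0$ the function $f$ is constant, and (11) is satisfied by
$$B(x,y;s)=S_{\lambda^{(0)}}(x,y)S_{-\lambda^{(0)}}(x,y)-(\omega(y)\cdot s)\,K(x,y)\varpi(x),$$
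where $\theta(\lambda^{(0)})\ne0$ and $K$ is a Weierstrass kernel. The same proof applies if we allow a simple pole at $p_0$ in $V^+$, and simple poles at $p_1,\dots,p_g$ in $V^-$. These spaces have dimensions $g$ and $2g-1$, so (12) holds with $\kappa=\binom{3g-1}g$.

*Remark 2.* — There is also a rectangular form, which extends Theorem (Borchardt+) of [10]. Take (12) of order $m\ge n$, divide by the Vandermonde determinant of $x_{n+1},\dots,x_m$, and let these points tend to $p_0$. In each determinant the last $m-n$ rows become rows of Taylor coefficients at $p_0$. The permanent becomes $(m-n)!\prod_jS_\lambda(p_0,y_j)$ times the $n\times m$ permanent with entries $S_\lambda(x_i,y_j)/S_\lambda(p_0,y_j)$.

## 5. A closed form evaluation

Let $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $q=e^{2\pi i\tau}$, and let $\theta$ be the odd theta function. Put $\theta(v;q)=\prod_{j\ge0}(1-vq^j)(1-q^{j+1}/v)$. Kronecker's function is
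$$F(a,w;q)=\frac{\theta(aw;q)\prod_{j\ge1}(1-q^j)^2}{\theta(a;q)\,\theta(w;q)}=\sum_{k\in\mathbb Z}\frac{a^k}{1-wq^k},$$
where the series converges for $|q|<|a|<1$. We omit the last argument when it is $q$. With $a=e^{2\pi i\lambda}$ and $w=e^{2\pi i(x-y)}$ we have $S_\lambda(x,y)=-2\pi i\,F(a,w)$.

Here $V^\pm=0$. So $\kappa=1$, $Z_1=0$ and $f_1=f$, and (11) forces $B=-\partial S_\mu/\partial x-sS_\mu$. With $b=e^{2\pi i\mu}$, the function $f$ is a constant multiple of $F(a,1/b)$. Writing $w_{ij}$ for the value of $w$ at $(x_i,y_j)$, we obtain from (12)
$$
\begin{aligned}
&\det\big(F(b/a,w_{ij})\big)\operatorname{per}\big(F(a,w_{ij})\big)\\
&\qquad=\frac1{F(a,1/b)}\sum_{k\in\mathbb Z}\frac{a^k}{1-q^k/b}\det\Big(\Big(k+w\frac\partial{\partial w}\Big)F(b,w)\Big|_{w=w_{ij}}\Big).
\end{aligned}\tag{13}
$$
This is the limit case of Rosengren's formula [13] that was mentioned in the Introduction. At roots of unity its determinants factor.

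**Theorem 5.** — *Let $\xi$ be a primitive $n$-th root of unity, let $|q|<|a|<1$, and put $\ell(v)=v\,\frac{d}{dv}\log\theta(v;q^n)$. Then, for generic $b$ and $w$,*
$$
\begin{aligned}
\operatorname*{per}_{1\le i,j\le n}\big(F(a,w\xi^{i-j})\big)={}&\frac{F(b,w^n)}{F(b/a,w^n)F(a,1/b)}\\
&\times\sum_{k\in\mathbb Z}\frac{a^k}{1-q^k/b}\prod_{r=0}^{n-1}\big(k+r+n\ell(bq^rw^n)-n\ell(w^n)\big).
\end{aligned}
$$

*Proof.* — The matrices in (13) are now circulant, and so they have common eigenvectors. Expand $F(b,w)=F(w,b)$ in powers of $w$, and sort the exponents modulo $n$. This shows that the eigenvalues of $(F(b,w\xi^{i-j}))$ are
$$nw^rF(bq^r,w^n;q^n),\qquad 0\le r<n.$$
The operator $k+w\,\partial/\partial w$ multiplies the $r$-th of them by the $r$-th factor of the stated product. Finally, by Theorem (Fay),
$$\frac{\det(F(b,w\xi^{i-j}))}{\det(F(b/a,w\xi^{i-j}))}=\frac{F(b,w^n)}{F(b/a,w^n)}.\qquad∎$$

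If we let $q\to0$ and then $a\to0$, only the term $k=0$ survives, and $b$ cancels. We are left with the known evaluation (cf. [10, Section 5])
$$\operatorname{per}\Big(\frac1{1-w\xi^{i-j}}\Big)=\prod_{r=1}^n\Big(r+\frac{nw^n}{1-w^n}\Big).$$
For $w^n=-1$ this is Scott's result, after multiplication of the $i$-th row by $\xi^i$.

## 6. Sums of determinants

The right-hand side of (1) is a single determinant, whose $(i,j)$ entry depends on $x_i$ and $y_j$ only. We now ask how many determinants of this kind are needed in genus $g$. For $\theta(\lambda)\theta(\gamma)\ne0$, let $r_n(\lambda,\gamma)$ be the least $r$ for which there is an identity in $X$ and $Y$ of the form
$$\det\big(S_\gamma(x_i,y_j)\big)\operatorname{per}\big(S_\lambda(x_i,y_j)\big)=\sum_{\nu=1}^r\det_{1\le i,j\le n}\big(B_{\nu ij}(x_i,y_j)\big).\tag{14}$$
The $B_{\nu ij}$ may be arbitrary meromorphic functions of two points of the universal cover, and they may depend on $n$, $\lambda$ and $\gamma$.

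**Theorem 6.** — *For each $g\ge1$ there are positive constants $c_g$ and $c_g'$ such that, on every compact Riemann surface of genus $g$,*
$$c_g\,n^g\le r_n(\lambda,\gamma)\le c_g'\,n^g$$
*for all $n\ge1$ and all $\lambda,\gamma$ with $\theta(\lambda)\theta(\gamma)\ne0$.*

*Proof.* — Put $\mu=\lambda+\gamma$, and keep $\mu$ fixed when differentiating with respect to $\lambda$.

*Step 1. The upper bound.* Translating $\gamma$ by a period changes $S_\gamma$ only by row and column factors. So we may assume that $\mu\notin\Lambda$ or $\mu=0$, and (12) is available by Theorem 4 or Remark 1.

A polynomial $p(s)$ of degree at most $n$ is determined by its values at the $\binom{n+g}g$ points of $\mathbb N^g$ with coordinate sum at most $n$. Hence the functional $p\mapsto(p(\partial)f_\nu)(\lambda)$ is a linear combination of the evaluations at these points. Inserting this in (12) gives
$$r_n\le\kappa\binom{n+g}g.$$

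*Step 2. A bound by the rank of a bilinear form.* We use Sylvester's catalecticant argument. Assume (14), and choose $x_1,y_1,\dots,y_n$ generically. Keep $x_1,y_1$ fixed. For $i\ge2$, let $y_i$ vary in a small disc and put $x_i=y_i+\varepsilon_i$. On this domain the only poles of the entries in (14) are those of $B_{\nu ii}$ along $\varepsilon_i=0$.

Multiply (14) by $f(\lambda)$. For each $i\ge2$, extract the coefficient of either $\varepsilon_i^{-2}$ or $\varepsilon_i^{-1}$, and put $l_i(s)=1$ or $l_i(s)=-\omega(y_i)\cdot s$ accordingly. By Lemma 3, the left-hand side yields $((l_2\cdots l_n)(\partial)\mathcal P_1)(\lambda)$.

On the right-hand side, a permutation other than the identity moves some $i\ge2$. Its term is holomorphic in $\varepsilon_i$ and contributes nothing. Therefore
$$\big((l_2\cdots l_n)(\partial)\mathcal P_1\big)(\lambda)=\sum_{\nu=1}^r\beta_{\nu1}\beta_{\nu2}\cdots\beta_{\nu n},$$
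where $\beta_{\nu1}$ is constant, and $\beta_{\nu i}$ depends only on $y_i$ and on the choice made at $i$.

As $y_i$ varies in a disc, the vectors $\omega(y_i)$ span $\mathbb C^g$. So, for $0\le k<n$, the products $l_2\cdots l_{k+1}$ span the polynomials of degree at most $k$, and the products $l_{k+2}\cdots l_n$ span those of degree at most $n-1-k$. It follows that $r$ is at least the rank of the bilinear form
$$(p,\tilde p)\mapsto\big(\tilde p(\partial)p(\partial)\mathcal P_1\big)(\lambda),\qquad\deg p\le k,\quad\deg\tilde p\le n-1-k.\tag{15}$$

*Step 3. The rank of (15).* With $z=u(x_1)-u(y_1)$ we have
$$\mathcal P_1=\frac{\theta(\lambda+z)\,\theta(\mu-\lambda+z)}{\theta(\lambda)^2\,E(x_1,y_1)^2}.$$
By genericity, neither $z$ nor $\mu+z$ lies in $\Lambda$. So $\mathcal P_1$, as a function of $\lambda$, has a pole of order exactly two along $\Theta$. Translation of $\lambda$ by a period multiplies it by a constant.

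Let $p\ne0$ have degree $j\le k$, with leading form $p_j$. The coefficient of $\theta^{-j-2}$ in $p(\partial)\mathcal P_1$ along $\Theta$ is
$$(-1)^j(j+1)!\,p_j(\nabla\theta)\cdot\theta^2\mathcal P_1.$$
It does not vanish identically there, because the Gauss map is dominant. Thus $\theta^{k+2}p(\partial)\mathcal P_1$ is a nonzero holomorphic section of a line bundle numerically equivalent to $(k+2)\Theta$.

The multiplicity of its divisor at any point is at most the degree of that divisor in the embedding given by $3\Theta$, which is $3^{g-1}g!\,(k+2)$. Hence some derivative of $p(\partial)\mathcal P_1$ of at most this order is nonzero at our point $\lambda$. Consequently, whenever
$$n\ge(3^{g-1}g!+1)(k+2),$$
the form (15) has no kernel in its first argument, and $r_n\ge\binom{k+g}g$. Taking $k$ as large as possible proves the lower bound for large $n$. For the remaining $n$ we have $r_n\ge1$, since the left-hand side of (14) is nonzero by Lemma 3. ∎

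Theorems 2 and 6 concern the two shapes of formula which hold on the line, namely (2) and (1). They do not exclude single determinants of larger order whose entries depend on all the points.

## References

[1] M. F. Anwar. — Closed formulas for the permanents of structured matrices, arXiv:2611.17812 (2026).

[2] S. J. Berkowitz. — On computing the determinant in small parallel time using a small number of processors, *Inform. Process. Lett.* **18** (1984), pp. 147–150.

[3] C. Birkenhake, H. Lange. — *Complex abelian varieties*, second edition. Springer, Berlin, 2004.

[4] C. W. Borchardt. — Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden Funktion, *J. Reine Angew. Math.* **53** (1857), pp. 193–198.

[5] W. Bruns, U. Vetter. — *Determinantal rings*. Lecture Notes in Math. 1327, Springer, Berlin, 1988.

[6] A. Faribault, D. Schuricht. — On the determinant representations of Gaudin models' scalar products and form factors, *J. Phys. A* **45** (2012), 485202.

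[7] J. D. Fay. — *Theta functions on Riemann surfaces*. Lecture Notes in Math. 352, Springer, Berlin, 1973.

[8] I. J. Good. — Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, *Proc. Cambridge Philos. Soc.* **56** (1960), pp. 367–380.

[9] G.-N. Han. — Généralisation de l'identité de Scott sur les permanents, *Linear Algebra Appl.* **311** (2000), pp. 25–34.

[10] G.-N. Han, C. Krattenthaler. — Rectangular Scott-type permanents, *Séminaire Lotharingien Combin.* **43** (2000), paper B43g, 25 pp.

[11] A. Knezevic, G. Cohen, M. Domanskaya. — Some facts on permanents in finite characteristics, arXiv:1710.01783 (2017).

[12] I. M. Krichever. — Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* **32**, no. 6 (1977), pp. 185–213.

[13] H. Rosengren. — An Izergin–Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices, *Adv. in Appl. Math.* **43** (2009), pp. 137–155; arXiv:0801.1229.

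[14] R. F. Scott. — Mathematical notes, *Messenger of Math.* **10** (1881), pp. 142–149.

[15] E. Verlinde, H. Verlinde. — Multiloop calculations in covariant superstring theory, *Phys. Lett. B* **192** (1987), pp. 95–102.
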